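\documentclass[12pt]{extarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\lf{\mathrm{lf}}

\title{\bf Convex Polygons from Cubic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
Each region cut out by the $27$ real lines on a general cubic surface becomes a convex polygon under a suitable blow-down. This yields a short proof, without computer, of the theorem of Sturmfels and Telen on the $130$ positive geometries of the surface. We also prove their companion theorem on the $432$ pezzotopes in the moduli space.
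\end{abstract}

\section{Introduction} \label{sec1}

A cubic surface with $27$ real lines is tiled by curvy polygons. The tiling changes as the surface moves, but the numbers of triangles, quadrilaterals and pentagons are the same for all general surfaces. This article explains these numbers by plane geometry. Our goal is a simple proof of the following result of Sturmfels and Telen \cite[Theorem 1.1]{ST}.

\begin{thm} \label{thm:130}
Let $X \subset \PP^3$ be a smooth real cubic surface with $27$ real lines, no three of them concurrent, and write $Y$ for their union. Then $Y_\R$ divides $X_\R$ into $10$ triangles, $90$ quadrilaterals and $30$ pentagons. All $130$ polygons are positive geometries for $(X,Y)$. The space $\Omega^2_{\log}(X \backslash Y)$ has dimension $109$, and it is spanned by their canonical forms.
\end{thm}

A subscript $\R$ indicates real points, and a \emph{region} is the closure of a connected component of $X_\R \backslash Y_\R$. The terms from positive geometry are recalled in Section \ref{sec4}.

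The polygons go back to Klein \cite[page 570]{Klein} and Segre \cite[\S 65]{Segre}. Early, Geiger, Panizzut, Sturmfels and Yun \cite[Section 3]{EGPSY} derive the total $130$ from Euler's formula, and they find the shapes by computer. The proof in \cite{ST} computes the regions of one surface. It then moves through the moduli space, using the Weyl group, a positive parametrization and the equations of the Eckardt divisor. Yoshinaga \cite{Yoshinaga} recently proved a theorem on arrangements of rational plane curves which gives the numbers $130$ and $109$ and the spanning property. That theorem does not address the number of sides of a region.

We work on the given surface, and we never deform it. The new idea is to choose the blow-down to suit the region. No region touches three pairwise skew lines, and this lets us straighten it into a convex polygon in $\PP^2_\R$. Convexity then rules out hexagons, and it shows that there are three pentagons for each triangle. Euler's formula finishes the count.

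Our results on surfaces also lead to a short proof of \cite[Theorem 1.2]{ST}. This concerns the moduli space $\mathcal{Y}(3,6)$ of six labeled points in $\PP^2$, no three on a line and not all on a conic.

\begin{thm} \label{thm:432}
The manifold $\mathcal{Y}(3,6)_\R$ has $432$ connected components, and each is a curvy ${\rm E}_6$ pezzotope. All of them are positive geometries for the Yoshida pair $(X,Y)$. The space $\Omega^4_{\log}(X \backslash Y)$ has dimension $150$, and it is spanned by their canonical forms.
\end{thm}

The $432$ components and their symmetry are due to Sekiguchi and Yoshida \cite{SY}. The pezzotope and its $u$-equations come from \cite{EGPSY}.

Sections \ref{sec2}--\ref{sec4} contain the entire proof of Theorem \ref{thm:130}. Section \ref{sec2} straightens a region, Section \ref{sec3} counts the polygons, and Section \ref{sec4} treats their canonical forms. The last two sections prove Theorem \ref{thm:432}. Section \ref{sec5} obtains its numbers as $432 = 12 \cdot 36$ and $150 = 6 \cdot 25$. Section \ref{sec6} builds the pezzotope from a product of two pentagons.

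\section{Straightening a Region} \label{sec2}

Fix $X$ as in Theorem \ref{thm:130}. We use two textbook facts; see \cite[Section V.4]{Hartshorne} and \cite[Chapter 9]{Dol}.

\begin{enumerate}
\item[(a)] Any six pairwise skew lines $E_1,\ldots,E_6$ are contracted by a blow-down $\pi : X \to \PP^2$ to points $p_1,\ldots,p_6$ in general position. Since the lines are real, so are $\pi$ and the $p_i$. The other lines on $X$ are the strict transforms $F_{ij}$ of the lines $p_ip_j$, and $G_i$ of the conics through all points but $p_i$. The line $F_{ij}$ meets $E_i,E_j,G_i,G_j$ and those $F_{kl}$ with $\{i,j\} \cap \{k,l\} = \emptyset$. The line $E_i$ meets $G_j$ for $i \neq j$. All other pairs are skew.
\item[(b)] Projection from a line $L \subset X$ extends to a real morphism $\varphi_L : X \to \PP^1$. The ten lines meeting $L$ form five intersecting pairs, and these pairs are the singular fibers of $\varphi_L$. Three pairwise intersecting lines form a plane section, so every other line meets exactly one of them.
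\end{enumerate}

Any two skew lines $A,B$ can be labeled $G_6,E_6$. Indeed, each singular fiber of $\varphi_A$ contains exactly one line skew to $B$. Take these five lines as $E_1,\ldots,E_5$, and take $E_6 = B$. Then $A = G_6$, because $A$ meets $E_1,\ldots,E_5$.

\begin{lem} \label{lem:skew}
No region meets three pairwise skew lines.
\end{lem}

\begin{proof}
Label two of the lines $E_6,G_6$. The third is then some $F_{ij}$ with $i,j \leq 5$, say $F_{12}$. All three meet $L = F_{36}$, so they lie in singular fibers of $\varphi_L$ over three distinct points. These points cut the circle $\PP^1_\R$ into three arcs. Since the singular fibers lie in $Y$, a component of $X_\R \backslash Y_\R$ is mapped into one arc. The closure of that arc misses one of the three points.
\end{proof}

\begin{prop} \label{prop:straight}
For every region $P$ there is a blow-down $\pi$ for which all lines meeting $P$ are of type $F_{ij}$. It maps $P$ homeomorphically onto a closed cell in the arrangement of the $15$ lines $p_ip_j$ in $\PP^2_\R$. This cell is a convex polygon which contains none of the points $p_i$.
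\end{prop}

\begin{proof}
Enlarge the set of lines meeting $P$ to a maximal set $S$ without three pairwise skew lines. By maximality, $S$ contains a skew pair, which we label $E_6,G_6$. Then $S$ contains no $F_{ij}$ with $i,j \leq 5$. It contains at most one further $E_i$, at most one further $G_j$, and at most two lines $F_{k6},F_{l6}$. Moreover, $E_i,F_{k6},F_{l6}$ are pairwise skew when $i,k,l$ are distinct. Hence the labels in $S$ use at most three of the indices $1,\ldots,5$. Say $1$ and $2$ are not used. The six lines
$$ E_1,\ G_1,\ F_{23},\ F_{24},\ F_{25},\ F_{26} $$
are pairwise skew, and each of $E_i,G_i,F_{ij}$ with $i,j \geq 3$ meets exactly two of them. Let $\pi$ contract these six lines. In the new labeling, every line in $S$ has type $F$.

Since $P$ misses the exceptional curves, $\pi$ is an isomorphism near $P$, and $\pi(P)$ contains no $p_i$. The image of the open region is connected, it avoids the $15$ lines $p_ip_j$, and its boundary lies on these lines. It is therefore an open cell of their arrangement.
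\end{proof}

\section{Triangles, Quadrilaterals, and Pentagons} \label{sec3}

Each line carries ten intersection points, so $Y_\R$ is a graph with $135$ vertices and $270$ edges. By Proposition \ref{prop:straight}, the regions are embedded polygons. Their sides are edges of this graph, since a line crossing the interior of a side would enter the region. The surface $X_\R$ is the blow-up of $\PP^2_\R$ at six points, so its Euler characteristic is $-5$. Hence there are $270-135-5 = 130$ regions. Every edge lies on two of them. If $f_k$ is the number of $k$-gons, then
\begin{equation} \label{eq:euler}
\sum_k f_k \,=\, 130 \qquad \hbox{and} \qquad \sum_k k f_k \,=\, 540.
\end{equation}

Call an edge \emph{special} if the two lines crossing it at its endpoints meet each other on $X$. These lines and the line of the edge then form a plane section. All sides of a triangle are special. No side of a quadrilateral is special, since the opposite side would meet two lines of that plane section.

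To study the other polygons, we identify a region $P$ with its convex model from Proposition~\ref{prop:straight}. If $P$ has at least four sides, then dropping the inequality for one side enlarges $P$ by a triangle in $\PP^2_\R$. We call this triangle the \emph{ear} of that side. Its new vertex, the \emph{tip}, lies on the lines of the two neighboring sides. If the side is not special, then those two lines are skew on $X$. Their labels then share an index $i$, so the tip is the point $p_i$.

Let $\Lambda$ be the graph on $\{1,\ldots,6\}$ with an edge $ij$ for each side $F_{ij}$ of $P$. By Lemma \ref{lem:skew}, all its degrees are at most two. In particular, $P$ has at most six sides.

\begin{lem} \label{lem:hexagon}
No region is a hexagon.
\end{lem}

\begin{proof}
For a hexagon $P$, the graph $\Lambda$ is $2$-regular, so it has at most two perfect matchings. A special side and its two neighbors give a perfect matching. Hence at most two sides are special, and we can find two opposite sides that are not. Attaching their ears turns $P$ into a convex quadrilateral. Two opposite vertices are tips $p_i,p_j$, and the other two are vertices of $P$. The diagonal $F_{ij}$ separates the latter two. So it cuts through $P$, which is absurd.
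\end{proof}

For pentagons we need a sign rule. For each side $F_{ij}$, choose an equation $\ell_{ij}$ that is nonnegative on a fixed convex cone over $P$. If $F_{ij}$ and $F_{ik}$ are two sides, then
\begin{equation} \label{eq:sign}
\ell_{ij}(p_m)\, \ell_{ik}(p_m) \,<\, 0 \qquad \hbox{for all } m \notin \{i,j,k\}.
\end{equation}
Indeed, both factors are nonzero, and $F_{im}$ is defined by the linear form $\ell_{ik}(p_m)\,\ell_{ij} - \ell_{ij}(p_m)\,\ell_{ik}$. If (\ref{eq:sign}) failed, this form would have opposite signs on the two sides, and $F_{im}$ would cut through~$P$.

\begin{lem} \label{lem:pentagon}
Every pentagon has exactly one special side. The region across it is a triangle.
\end{lem}

\begin{proof}
If no side is special, then all five tips are among the $p_i$, and $\Lambda$ is a $5$-cycle, say on $\{1,\ldots,5\}$. By (\ref{eq:sign}), the signs of $\ell_{ij}(p_6)$ alternate around this odd cycle. This is impossible.

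So, let the sides be $A,B,C,D,D'$ in cyclic order, with $B$ special. In the plane section $A \cup B \cup C$, the line $D$ meets only $C$, and $D'$ meets only $A$. Hence no other side is special. The skew pairs are the consecutive pairs in the list $A,D,B,D',C$, so we may assume that
$$ A = F_{12}, \quad D = F_{23}, \quad B = F_{34}, \quad D' = F_{45}, \quad C = F_{56}. $$
Let $T$ be the closed ear of $B$. It is disjoint from $D$ and $D'$, so it misses $p_2,p_3,p_4,p_5$. The products $\ell_{45}\ell_{56}$ and $\ell_{12}\ell_{23}$ are nonnegative on $T$, so $T$ misses $p_1$ and $p_6$, by (\ref{eq:sign}). Thus $T$ lifts to a disk in $X_\R$ bounded by $A,B,C$.

Any other line is a circle which crosses $A \cup B \cup C$ exactly once. It is therefore not contained in this disk. Nor can it enter the disk and leave again. Hence $T$ is a region.
\end{proof}

\begin{example}
On the running example of \cite{ST}, the pentagon $F_{14}F_{25}F_{36}F_{24}F_{35}$ is already straight. Its graph $\Lambda$ is the path $1,4,2,5,3,6$. The linear forms along this path are
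$$ x_1+x_2, \quad x_0-x_2, \quad 2x_2-x_0, \quad 2x_0+3x_1, \quad -11x_0-24x_1. $$
The last four alternate in sign at $p_1 = (1:0:0)$, as in (\ref{eq:sign}). The special side is $F_{25}$, and its ear is the triangular region $F_{14}F_{25}F_{36}$.
\end{example}

It was observed in \cite[Section 3]{EGPSY} that triangles are bordered by pentagons. We can now prove this, and the count follows.

\begin{cor} \label{cor:count}
There are $10$ triangles, $90$ quadrilaterals, $30$ pentagons and $30$ special edges.
\end{cor}

\begin{proof}
Suppose two triangles share an edge on $B$, with endpoints on $A$ and $C$. Then both edges of $A$ at the vertex $A \cap B$ end at $A \cap C$. This is impossible, as $A$ carries ten vertices. By Lemmas \ref{lem:hexagon} and \ref{lem:pentagon}, each special edge therefore separates a triangle from a pentagon. The number of special edges is thus $3f_3 = f_5$. From (\ref{eq:euler}) we get $f_5 - f_3 = 540 - 4 \cdot 130 = 20$. Hence $f_3 = 10$, $f_5 = 30$ and $f_4 = 90$.
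\end{proof}

\section{Canonical Forms} \label{sec4}

We recall the definitions in \cite[Section 6]{ST}. All homology has coefficients in $\Q$. Let $X$ be an irreducible projective variety of dimension $d$, and $Y$ a divisor such that $X \backslash Y$ is smooth. The pair has \emph{genus zero} if the Hodge numbers $h^{-p,0}$ of $H_d(X,Y)$ vanish for $p>0$. It is a \emph{positive arrangement} if, in addition, $X$ and all components of $Y$ are defined over $\R$ and have smooth real points. In that case, the closure of any orientable component of $X_\R \backslash Y_\R$ is a \emph{positive geometry}.

For a pair of genus zero, Brown and Dupont \cite[Section 2]{BD} identify $\Omega^d_{\log}(X \backslash Y)$ with the weight zero quotient of $H_d(X,Y) \otimes \C$. The \emph{canonical form} of a region is the image of its class. We only need the following consequence:
\begin{equation} \label{eq:BD}
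\begin{matrix}
\hbox{If $H_d(X,Y)$ has pure Hodge type $(0,0)$, then $(X,Y)$ has genus zero, and} \\
\hbox{taking canonical forms is an isomorphism $H_d(X,Y) \otimes \C \,\simeq\, \Omega^d_{\log}(X \backslash Y)$.}
\end{matrix}
\end{equation}
In particular, our statements on spanning and dimension hold over $\Q$ as well as over $\C$.

The next result is a version of \cite[Theorem 1.1]{Yoshinaga} for blow-ups. The device of attaching hemispheres to the real curve is used there too. We include the cases $n=4,5$ for Section \ref{sec5}.

\begin{prop} \label{prop:span}
Let $X$ be the blow-up of $\PP^2$ at $n = 4,5,6$ real points in general position, with no three lines concurrent. Let $Y$ be the union of its lines and $\Gamma$ their intersection graph. Then $H_2(X,Y) \simeq H_1(\Gamma)$. This space has type $(0,0)$ and dimension $6,25,109$, respectively. It is spanned by the components of $X_\R \backslash Y_\R$, which are $12,36,130$ open disks.
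\end{prop}

\begin{proof}
The lines span $H_2(X)$, and $H_1(X) = 0$. So the boundary map $H_2(X,Y) \to H_1(Y)$ is an isomorphism. Since $Y$ is a nodal union of copies of $\PP^1$, we have $H_1(Y) = H_1(\Gamma)$, of type $(0,0)$. The graph $\Gamma$ is connected, with $10,16,27$ vertices and $v = 15,40,135$ edges. This gives the dimensions. For instance, $135-27+1 = 109$.

The set $X_\R \backslash Y_\R$ is the complement in $\PP^2_\R$ of a connected curve which contains a line. Hence its components are open disks. By Euler's formula, their number is $(1-n) - v + 2v$. These disks form a basis of $H_2(K,Y)$, where $K = X_\R \cup Y$. To see that their boundaries span $H_1(Y)$, it suffices to show $H_1(K) = 0$. Now, $K$ arises from $X_\R$ by attaching two hemispheres along each real line. Attaching one hemisphere along each of $E_1,\ldots,E_n$ already gives a space homotopy equivalent to $\PP^2_\R$. Its first rational homology vanishes, and further $2$-cells do not change this.
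\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:130}]
The polygons were counted in Corollary \ref{cor:count}. The surface and its lines are smooth and real, and they have real points. By Proposition \ref{prop:span} and (\ref{eq:BD}), the pair $(X,Y)$ is a positive arrangement, its $130$ disks are positive geometries, and their canonical forms span the $109$-dimensional space $\Omega^2_{\log}(X \backslash Y)$.
\end{proof}

\section{The Moduli Space as a Fibration} \label{sec5}

Write $M = \mathcal{Y}(3,6)$, and let $N$ be the moduli space of five points in general position in $\PP^2$. Fixing four of these points identifies $N$ with the open surface for $n=4$ in Proposition \ref{prop:span}. Forgetting the sixth point gives a map $\psi : M \to N$ whose fibers are the open surfaces for $n=5$. Bergvall and Gounelas \cite[Lemma 1.1]{BG} used this map to find the Betti numbers of $M$. We apply it to the real points as well.

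We use locally finite homology, because $H^{\lf}_4(M) = H_4(X,Y)$ for every compactification $(X,Y)$ of $M$. This identification, and the boundary maps below, respect mixed Hodge structures \cite[Section 1]{BD}.

\begin{prop} \label{prop:fibration}
The components of $M_\R$ are $432$ open $4$-balls. They span the space $H_4^{\lf}(M)$, which has type $(0,0)$ and dimension $150$.
\end{prop}

\begin{proof}
Blowing up the five points gives a smooth projective family of surfaces over $N$, and $M$ is the complement of its $16$ families of lines. Their intersection graph $\Gamma$ has no triangles, so they have normal crossings in every fiber. By Ehresmann's theorem, the family with its labeled lines is locally trivial, both on complex points and on real points. It is thus trivial over each of the $12$ disks $P$ in $N_\R$. The components of $M_\R$ are therefore the $12 \cdot 36$ products $P \times Q$, where $Q$ runs over the disks in a real fiber over $P$.

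The base and the fibers of $\psi$ are smooth affine surfaces, so they have the homotopy type of $2$-complexes. The local system $R^2\psi_*\Q$ is constant, as Poincar\'e duality and Proposition \ref{prop:span} identify each stalk canonically with $H_1(\Gamma)$. The Leray spectral sequence now gives
$$ H_4^{\lf}(M) \,\simeq\, H^4(M) \,\simeq\, H^2(N) \otimes H_1(\Gamma), $$
which is a vector space of dimension $6 \cdot 25 = 150$.

Orient the $40$ edges of $\Gamma$. Each edge $(L,L')$ gives a section $L \cap L' \simeq N$ of our family. We take the boundary of a cycle along $L$, and then along this section. This defines a morphism of mixed Hodge structures
$$ \delta \,:\, H_4^{\lf}(M) \,\longrightarrow\, H_2^{\lf}(N) \otimes \Q^{40}. $$
It sends $[P \times Q]$ to $\pm [P] \otimes [\partial Q]$, where $[\partial Q] \in H_1(\Gamma) \subset \Q^{40}$ is the cycle of lines around $Q$. By Proposition \ref{prop:span} for $n=5$ and for $n=4$, these tensors span the $150$-dimensional space $H_2^{\lf}(N) \otimes H_1(\Gamma)$. Hence the classes $[P \times Q]$ span $H_4^{\lf}(M)$, and $\delta$ is injective. Its target has type $(0,0)$, and therefore so does its source.
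\end{proof}

The Weyl group $W({\rm E}_6)$ consists of the $51840$ permutations of the $27$ labels that preserve incidence. It acts on $M$ by real automorphisms, namely by relabeling the lines of a cubic surface. The next lemma is due to Sekiguchi and Yoshida \cite{SY}. We deduce it from Corollary~\ref{cor:count}, using Segre's distinction between hyperbolic and elliptic lines \cite{Segre}.

\begin{lem} \label{lem:transitive}
The group $W({\rm E}_6)$ acts transitively on the components of $M_\R$.
\end{lem}

\begin{proof}
As $51840 = 432 \cdot 120$, it suffices to show that the stabilizer of a component $R$ has order at most $120$. The restriction of $\varphi_L$ to a line $L$ has degree two. Its deck involution swaps the two points of $L$ on each singular fiber. The line is \emph{hyperbolic} if the two fixed points of this involution are real, and \emph{elliptic} otherwise. On a surface with no three concurrent lines, the involution acts on the $10$-gon $L_\R$ as a reflection or as a half-turn, respectively. An edge is special exactly when its endpoints are swapped. So a hyperbolic line has two special edges, and an elliptic line has none. By Corollary \ref{cor:count}, there are $15$ hyperbolic and $12$ elliptic lines.

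As the surface moves in $R$, the two fixed points stay distinct, so each line keeps its type. The ten points on an elliptic line never collide, for a collision would be a real fixed point. Their circular order is thus constant on $R$. Hence the stabilizer of $R$ permutes the $12$ elliptic labels, and the subgroup fixing one of them maps to the dihedral group of its $10$-gon.

Name that line $G_6$. Its five pairs are $\{E_i,F_{i6}\}$. The map to the dihedral group is injective, since an element fixing $E_1,\ldots,E_5$ also fixes $E_6$, and hence all labels. Its image omits the half-turn $E_i \leftrightarrow F_{i6}$, since two lines meet all of $F_{16},\ldots,F_{56}$, while only one meets all of $E_1,\ldots,E_5$. So the subgroup has order at most $10$, and the stabilizer has order at most~$120$.
\end{proof}

\section{The Pezzotope from Two Pentagons} \label{sec6}

It remains to find the shape of one component. We use $15$ variables $a_i,b_i,w_i$, with $i \in \Z/5$, and we abbreviate $s_i = a_iw_i$ and $t_i = b_iw_i$. Let $U \subset \C^{15}$ be defined by
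\begin{equation} \label{eq:u}
a_i + b_i\, s_{i-1}s_{i+1} \,\,=\,\, b_i + a_i\, t_{i-2}t_{i+2} \,\,=\,\, w_i + s_{i-1}s_{i+1}t_{i-2}t_{i+2} \,\,=\,\, 1.
\end{equation}
These are the $u$-equations from \cite{EGPSY}, as displayed in \cite[Section 9]{ST}, under the dictionary
$$ a = (u_1,u_2,u_4,u_3,u_5), \quad b = (u_7,u_8,u_9,u_6,u_{10}), \quad w = (u_{12},u_{13},u_{14},u_{11},u_{15}). $$
Each equation sets a variable plus a monomial equal to $1$. Call that variable \emph{incompatible} with those in the monomial. The \emph{${\rm E}_6$ pezzotope} is the simple $4$-polytope with one facet per variable, in which a set of facets intersects if and only if it contains no incompatible pair. As in \cite{ST}, a curvy pezzotope acquires its faces by taking the closure in the coordinates (\ref{eq:u}).

We shall obtain the pezzotope by truncating a product of two pentagons. For a related construction, with a right-angled hyperbolic $4$-polytope, see Martelli \cite{Martelli}.

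We need one standard fact; see \cite[Section 2]{Brown} or \cite[Section 2]{EGPSY}. The five cross ratios
$$ r_i(x) \,=\, \frac{(x_{i+2}-x_{i+3})(x_{i+1}-x_{i+4})}{(x_{i+1}-x_{i+3})(x_{i+2}-x_{i+4})} $$
identify the moduli space $\mathcal{M}_{0,5}$ of five points on $\PP^1$ with the set of solutions in $(\C^*)^5$ to the equations $r_i + r_{i-1}r_{i+1} = 1$. The nonnegative solutions form a smooth disk with five corners, and the $r_i$ are defining functions for its five sides.

\begin{prop} \label{prop:pezzotope}
There is a real isomorphism $M \simeq U \cap (\C^*)^{15}$. The positive part $U_{>0}$ is a component of $M_\R$. Its closure $U_{\geq 0}$ is homeomorphic to the pezzotope, with the zero set of each variable going to the corresponding facet.
\end{prop}

\begin{proof}
Put $p_5 = (1:0:0)$, $p_6 = (0:1:0)$ and $p_i = (x_i:y_i:1)$ for $i \leq 4$, and set $x_5 = y_5 = \infty$. The remaining freedom is an affine change of $x$ and an affine change of $y$. No triple containing $p_5$ or $p_6$ is collinear exactly when $(x,y) \in \mathcal{M}_{0,5} \times \mathcal{M}_{0,5}$. In that case, three of $p_1,\ldots,p_4$ are collinear when they lie on the graph of an affine map. All six points are on a conic when $p_1,\ldots,p_4$ lie on the graph of a M\"obius map. Hence
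$$ M \,=\, \bigl\{\, (x,y) \in \mathcal{M}_{0,5} \times \mathcal{M}_{0,5} \,:\, r_i(x) \neq r_i(y) \hbox{ for all } i \,\bigr\}. $$

Set $s_i = r_i(x)$ and $t_i = r_i(y)/(r_i(y)-1)$. Then $t_{2j} = r_j(y_2,y_4,y_1,y_3,y_5)$, so the $t_i$ are the cross ratios of $y$ in the order of a pentagram. Since $1-t_i = 1/(1-r_i(y))$, we find that $M$ is the set of $(s,t) \in (\C^*)^{10}$ such that
\begin{equation} \label{eq:st}
s_i + s_{i-1}s_{i+1} \,=\, t_i + t_{i-2}t_{i+2} \,=\, 1 \quad \hbox{and} \quad w_i := s_i + t_i - s_it_i \,\neq\, 0.
\end{equation}
Setting $a_i = s_i/w_i$ and $b_i = t_i/w_i$ gives a solution of (\ref{eq:u}). Conversely, take any point of $U$, and write $\alpha = s_{i-1}s_{i+1}$ and $\beta = t_{i-2}t_{i+2}$. Then
$$ s_i + \alpha \,=\, a_i(1-\alpha\beta) + \alpha \,=\, a_i + \alpha(1-a_i\beta) \,=\, a_i + \alpha b_i \,=\, 1. $$
Likewise $t_i + \beta = 1$, and so $w_i = 1 - \alpha\beta = s_i+t_i-s_it_i$. This proves $M \simeq U \cap (\C^*)^{15}$.

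Let $\Pi \subset [0,1]^{10}$ be the product of the two closed pentagons $\{s \geq 0\}$ and $\{t \geq 0\}$. Using collars, we identify each factor with a convex pentagon, so that $s_i$ and $t_i$ are affine near their sides. On $\Pi$ we have $w_i \geq 0$, with equality exactly on the square $\Phi_i = \{s_i = t_i = 0\}$. Hence the interior of $\Pi$ is a component of $M_\R$, and it equals $U_{>0}$. The five squares are pairwise disjoint, because $s_{i \pm 1} = t_{i \pm 2} = 1$ on $\Phi_i$.

Consider the map $(s,t) : U_{\geq 0} \to \Pi$. Away from $\Phi_i$, the point $(s,t)$ determines $a_i$ and $b_i$. Over $\Phi_i$, the only condition on these two variables is $a_i + b_i = 1$. Put $\rho_i = s_i+t_i$ and $\theta_i = a_i/(a_i+b_i)$. We obtain a continuous bijection of compact spaces
$$ U_{\geq 0} \,\longrightarrow\, \bigl\{\, (s,t,\theta) \in \Pi \times [0,1]^5 \,:\, s_i = \theta_i \rho_i \hbox{ for all } i \,\bigr\}. $$
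Thus $U_{\geq 0}$ arises from $\Pi$ by passing to polar coordinates $(\rho_i,\theta_i)$ along each square. For small $\epsilon$, its part with $\rho_i \leq 2\epsilon$ is a product $\Phi_i \times [0,2\epsilon] \times [0,1]$. Replacing $\rho_i$ by $\epsilon + \rho_i/2$ on these five parts gives a homeomorphism from $U_{\geq 0}$ to the simple polytope obtained from $\Pi$ by truncating the five squares. The zero sets of $a_i,b_i,w_i$ go to the facets $s_i = 0$, $t_i = 0$, $\rho_i = \epsilon$.

The dual complex of this polytope is the join of two $5$-cycles, with each edge $a_ib_i$ subdivided by a new vertex $w_i$. It is a clique complex, since joins and edge subdivisions preserve that property. Its non-edges are
$$ a_ia_{i \pm 1}, \quad b_ib_{i \pm 2}, \quad a_ib_i, \quad w_ia_{i \pm 1}, \quad w_ib_{i \pm 2}, \quad w_iw_j \,\,(i \neq j). $$
These are exactly the incompatible pairs in (\ref{eq:u}). So the polytope is the pezzotope.
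\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:432}]
By Proposition \ref{prop:fibration}, Lemma \ref{lem:transitive} and Proposition \ref{prop:pezzotope}, the components of $M_\R$ are $432$ curvy pezzotopes. Like \cite{ST}, we take the description of the Yoshida pair from the literature \cite[Sections 2 and 4]{Yoshida}, \cite[Section 6]{RSS}. The variety $X$ is the closure of a real embedding $M \to \PP^{39}$, and $X \backslash Y = M$. The group $W({\rm E}_6)$ acts by signed permutations of the coordinates. The components of $Y$ are the translates of one Segre cubic threefold, which has a real rational parametrization. Hence $X$ and all components of $Y$ are defined over $\R$ and have smooth real points.

By Proposition \ref{prop:fibration} and (\ref{eq:BD}), the pair $(X,Y)$ is a positive arrangement, its $432$ balls are positive geometries, and their canonical forms span the $150$-dimensional space $\Omega^4_{\log}(X \backslash Y)$.
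\end{proof}

\begin{thebibliography}{99}
\small
\setlength{\itemsep}{0pt}

\bibitem{BG} O.~Bergvall and F.~Gounelas: \emph{Cohomology of moduli spaces of Del Pezzo surfaces}, arXiv:1904.10249.

\bibitem{Brown} F.~Brown: \emph{Multiple zeta values and periods of moduli spaces $\overline{\mathfrak{M}}_{0,n}$}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 42} (2009) 371--489.

\bibitem{BD} F.~Brown and C.~Dupont: \emph{Positive geometries and canonical forms via mixed Hodge theory}, arXiv:2501.03202.

\bibitem{Dol} I.~Dolgachev: \emph{Classical Algebraic Geometry: A Modern View}, Cambridge University Press, 2012.

\bibitem{EGPSY} N.~Early, A.~Geiger, M.~Panizzut, B.~Sturmfels and C.~Yun: \emph{Positive del Pezzo geometry}, arXiv:2306.13604.

\bibitem{Hartshorne} R.~Hartshorne: \emph{Algebraic Geometry}, Graduate Texts in Mathematics {\bf 52}, Springer, 1977.

\bibitem{Klein} F.~Klein: \emph{Ueber Fl\"achen dritter Ordnung}, Math. Ann. {\bf 6} (1873) 551--581.

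\bibitem{Martelli} B.~Martelli: \emph{Five tori in $S^4$}, arXiv:2401.03460.

\bibitem{RSS} Q.~Ren, S.~Sam and B.~Sturmfels: \emph{Tropicalization of classical moduli spaces}, Math. Comput. Sci. {\bf 8} (2014) 119--145.

\bibitem{Segre} B.~Segre: \emph{The Non-singular Cubic Surfaces}, Oxford University Press, 1942.

\bibitem{SY} J.~Sekiguchi and M.~Yoshida: \emph{$W(E_6)$-action on the configuration space of six lines on the real projective plane}, Kyushu J. Math. {\bf 51} (1997) 297--354.

\bibitem{ST} B.~Sturmfels and S.~Telen: \emph{Positive geometries from cubic surfaces}, arXiv:2605.11909.

\bibitem{Yoshida} M.~Yoshida: \emph{A $W(E_6)$-equivariant projective embedding of the moduli space of cubic surfaces}, arXiv:math/0002102.

\bibitem{Yoshinaga} M.~Yoshinaga: \emph{Regions of totally real arrangements of rational curves}, arXiv:2611.00861.

\end{thebibliography}

\end{document}
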